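\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\title{Learning about a Changing State on General Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayesian agents in a network track a changing state from private signals and their neighbors' previous estimates. Dasaratha, Golub, and Hak showed that, in dense stochastic block models with diverse signal precisions, some equilibrium aggregates information at the optimal rate. We show that the network can be deterministic and sparse. If precisions are drawn i.i.d., the conclusion holds on every network whose degrees are at least a large multiple of $\log n$ and are comparable across links. We also find the exact constant: each neighbor contributes a precision equal to the arithmetic mean of the signal precisions minus their harmonic mean. Play from a starting date converges to this equilibrium. A second theorem lets signal distributions depend on network position and contains the original result. Counterexamples show that logarithmic degrees, some balance of degrees, and random placement of precisions are all needed.
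\end{abstract}

\maketitle

\section{Introduction}

Someone who relies on her neighbors to keep up with changing conditions faces a filtering problem. Their estimates mix fresh information with older information obtained from others, and averaging does not remove the older part. Dasaratha, Golub, and Hak (2023), henceforth DGH, show that Bayesian agents can solve this problem when their neighbors differ in the precision of their private signals.

The main theorem of DGH concerns stochastic block models on $n$ nodes with fixed link probabilities. Under a signal diversity condition, with probability tending to one, some equilibrium gives every agent an estimate of the previous state with error variance $O(1/n)$. The proof uses the fact that the number of short paths between two nodes is nearly determined by their types. Spatial networks and networks of large diameter lack this property. This paper asks whether the conclusion survives without it.

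We make three contributions. The \emph{first} is a good-aggregation theorem for general networks, directed or undirected. Suppose signal variances $\sigma_j^2$ are drawn once, independently, from a nondegenerate distribution on a compact subset of $(0,\infty)$. Suppose every agent has at least $C\log n$ neighbors, and nobody observes an agent with a much smaller degree than her own. Then, with high probability, there is an equilibrium in which every agent $i$, with degree $d_i$, has error variance approximately
\begin{equation}\label{eq:headline}
\frac{1}{d_i\left(\E[\sigma^{-2}]-1/\E[\sigma^2]\right)}.
\end{equation}
The order $1/d_i$ is optimal. To first order, the network matters to an agent only through her own degree. If learning begins at some date, the same formula holds from two periods later onward, and play converges to this equilibrium.

The \emph{second} contribution allows each node its own distribution of signal variances. We obtain the optimal order whenever degrees are at least $C\log n$ and two-step neighborhoods have size at most a constant times the minimum degree. This class includes all dense networks, and the theorem of DGH follows as a special case.

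The \emph{third} is a set of counterexamples that mark the limits of good aggregation. In particular, it is not enough for every neighborhood to contain many agents of each of two signal types. It also matters how those types are placed.

\head{An example}
Write $\tau_j=\sigma_j^{-2}$, and let $\rho$ be the persistence of the state. Suppose all of an agent's $d$ neighbors share the same accurate estimate $r$ of the previous state. After rescaling, neighbor $j$'s action is approximately $\tau_j\theta+\rho r$, plus independent noise of variance $\tau_j$. The agent can estimate $\theta$ by regressing these actions on $\tau_j$, letting the intercept absorb $r$. The precision of the slope is $\sum_j\tau_j-d^2/\sum_j\sigma_j^2$, which explains (\ref{eq:headline}).

With two precisions $\tau_+>\tau_-$, the slope is the difference between two group averages, divided by $\tau_+-\tau_-$. Now suppose the two groups hold different estimates of the previous state. Their disagreement enters the slope multiplied by $\rho/(\tau_+-\tau_-)$, which may be large. So errors can be amplified every time they cross a link. Random placement of precisions should make them cancel instead. The difficulty is that precisions are fixed over time and the network has cycles, so the errors depend on the very draws that are supposed to cancel them.

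\subsection*{Outline}
Sections \ref{sec:model} and \ref{sec:eq} describe the model and its equilibria. Section \ref{sec:results} states the results and explains the arguments. Section \ref{sec:lit} discusses earlier work, and Section \ref{sec:disc} says what remains open. The main proofs are in the appendices.

\section{Model}\label{sec:model}

We use the model of DGH with one period of memory and diffuse priors, the case in which they present their aggregation theorem.

\head{State of the world}
The state follows $\theta_t=\rho\theta_{t-1}+\nu_t$, where $0<|\rho|\le1$ and $\nu_t\sim\mathcal N(0,1)$. Time is indexed by $\mathbb Z$. In the \emph{model with a starting time} it is indexed by $\mathbb Z_{\ge0}$, and time-$0$ agents see only their own signals.

\head{Information and observations}
There are $n\ge2$ nodes. Node $i$ has a nonempty neighborhood $N_i$, which may contain $i$. Its degree is $d_i=|N_i|$, and $d=\min_i d_i$. The agent who acts at node $i$ at time $t$ sees the actions $(a_{j,t-1})_{j\in N_i}$ and a signal $s_{i,t}=\theta_t+\eta_{i,t}$, where $\eta_{i,t}\sim\mathcal N(0,\sigma_i^2)$. All shocks are independent. The network and the precisions $\tau_i=\sigma_i^{-2}$ are commonly known.

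\head{Preferences and best responses}
Each agent minimizes $\E(a_{i,t}-\theta_t)^2$. With a diffuse prior, her best response to linear strategies is the combination of $s_{i,t}$ and $(\rho a_{j,t-1})_{j\in N_i}$, with weights summing to one, that has the least mean squared error (DGH, Section 3.1). An \emph{equilibrium} is a stationary profile of such best responses.

\section{Updating and equilibrium}\label{sec:eq}

The \emph{social signal} $r_{i,t}$ is the best estimate of $\theta_{t-1}$ among combinations of $(a_{j,t-1})_{j\in N_i}$ with weights summing to one. Let $e_{i,t}=r_{i,t}-\theta_{t-1}$. Its variance $\kappa_{i,t}^2$ is the \emph{aggregation error}, and we write $\widehat\kappa_i^2$ for its value in an equilibrium. We track the covariance matrix $A_t$ of $(e_{i,t})_i$.

Given $A_t=A$, put $P_j=1+\rho^2A_{jj}$ and $q_j=\tau_jP_j$. Agent $j$ weights $s_{j,t}$ and $\rho r_{j,t}$ in the ratio $q_j:1$, so
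\[
(1+q_j)(a_{j,t}-\theta_t)=q_j\eta_{j,t}+\rho e_{j,t}-\nu_t .
\]
These rescaled errors have covariance matrix
\[
\Omega=D+\one\one^\top+\rho^2A,\qquad D=\operatorname{diag}(\tau_jP_j^2).
\]
The next agent at node $i$ chooses weights $b_i$, supported on $N_i$, to minimize $b_i^\top\Omega b_i$ subject to $b_i^\top(\one+q)=1$. The solution is
\begin{equation}\label{eq:weights}
b_i=v_i/J_i,\qquad v_i=\Omega_{N_i}^{-1}(\one+q)_{N_i},\qquad J_i=v_i^\top(\one+q),
\end{equation}
where the subscript $N_i$ denotes restriction and $v_i$ is extended by zeros. Let $B$ have rows $b_i^\top$. Then
\[
A_{t+1}=\Psi(A):=B\Omega B^\top,\qquad \Psi(A)_{ii}=1/J_i .
\]
The map $\Psi$ is continuous on the positive semidefinite matrices.

\begin{lem}\label{lem:eq}
If $A$ is positive semidefinite and $\Psi(A)=A$, then $\rho B$ has spectral radius less than one.
\end{lem}

\begin{proof}
Suppose $f^*B=\lambda f^*$ with $f\ne0$ and $\lambda\ne0$. Then $f^*Af=|\lambda|^2f^*\Omega f>|\rho\lambda|^2f^*Af$. Since $f^*Af\ge0$, this gives $|\rho\lambda|<1$.
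\end{proof}

At such a fixed point, the recursion $e_{t+1}=\rho Be_t+B(q_j\eta_{j,t}-\nu_t)_j$ therefore has a unique stationary solution, and its covariance matrix is $A$. So equilibria correspond to positive semidefinite fixed points of $\Psi$.

\section{On which networks is information aggregated well?}\label{sec:results}

The benchmark is Fact 1 of DGH. For $|\rho|<1$ and signal variances in a fixed compact subset of $(0,\infty)$, it gives a constant $c>0$ such that $\kappa_{i,t}^2\ge c/d_i$ on every network and under every strategy profile.

\subsection{Networks and distributions of signals}

The network is deterministic. Signal variances are drawn once, before play, and probabilities in our theorems refer to this draw.

\begin{defn}
Let $K\ge2$. A signal distribution is \emph{$K$-diverse} if $\sigma_1^2,\dots,\sigma_n^2$ are independent, take values in $[1/K,K]$, and satisfy
\[
\frac1{d_i}\sum_{j\in N_i}\Var(\sigma_j^2)\ge\frac1K\qquad\text{for every }i.
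\]
\end{defn}

Independent draws from any nondegenerate distribution on a compact subset of $(0,\infty)$ qualify for some $K$. We measure the \emph{degree imbalance} of the network by
\[
H=\max\Bigl\{1,\ \max_i\max_{j\in N_i}d_i/d_j\Bigr\}.
\]
This compares only linked nodes. It places no restriction on how many agents observe a given node.

\subsection{Good aggregation on general networks}

Suppose all the $\sigma_j^2$ have the same mean $\mu$, as they do in the i.i.d.\ case. Define
\[
I_j=\E\tau_j-\frac1\mu=\E\frac{(\sigma_j^2-\mu)^2}{\mu^2\sigma_j^2}\ge0 .
\]
Under $K$-diversity, the average of $I_j$ over any neighborhood lies in $[K^{-4},K]$.

\begin{thm}\label{thm:main}
For every $K\ge2$ and $\varepsilon>0$ there are $C,c>0$ with the following property. Take any network with
\[
d\ge CH^{11}\log n
\]
and any $K$-diverse signal distribution with a common mean $\mu$. With probability at least $1-\exp(-cd/H^{11})$, both of the following hold.
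\begin{enumerate}
\item[(a)] There is an equilibrium in which every agent $i$ has
\[
\frac{1-\varepsilon}{\sum_{j\in N_i}I_j}\le\widehat\kappa_i^2\le\frac{1+\varepsilon}{\sum_{j\in N_i}I_j}.
\]
\item[(b)] In the model with a starting time, $\kappa_{i,t}^2$ obeys the same bounds for all $i$ and all $t\ge2$. Moreover, $A_t$ converges to the covariance matrix of the equilibrium in (a), which is a locally attracting fixed point of $\Psi$.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:main}. The theorem applies, for example, to every regular network of degree at least $C\log n$. It also measures the value of diversity. With two equally likely precisions, each neighbor contributes the precision $(\tau_+-\tau_-)^2/(2\tau_++2\tau_-)$.

\subsubsection{Discussion of the proof}

The updating equations can be written so that $\sigma_j^2$ and $\tau_j$ appear as separate parameters. If we replace each by its expectation, the weights on neighbors' social signals vanish to first order. The updating map is then nearly constant, with the value given in the theorem. It remains a contraction under complex perturbations of the parameters that are small \emph{on average in each neighborhood}. Its iterates and its fixed point are holomorphic functions of such perturbations.

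The actual deviation of the parameters from their means is not small, but its coordinates are independent and centered. The key observation is that a large multiple of this deviation has exactly the same moments as a certain complex random vector with few nonzero coordinates. That vector is, with high probability, small on average in each neighborhood. It follows that the Taylor terms of the fixed point, evaluated at the actual deviation, decay geometrically up to an order well beyond $\log n$.

The truncated series solves the equilibrium equations up to an error smaller than a high power of $1/n$. The same reasoning controls a power of the Jacobian, and the contraction mapping theorem then gives an exact equilibrium.

\subsection{Signal distributions that depend on position}

In DGH, different network types can have different average signal variances. The next theorem allows the average to differ at every node. Let $W_i=N_i\cup\bigcup_{j\in N_i}N_j$.

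\begin{thm}\label{thm:position}
For every $K\ge2$ there are $C,c>0$ with the following property. Take any network with $d\ge C\log n$ and $|W_i|\le Kd$ for all $i$, and any $K$-diverse signal distribution. With probability at least $1-e^{-cd}$, there is an equilibrium with $\widehat\kappa_i^2\le C/d$ for all $i$.
\end{thm}

The proof is in Appendix \ref{app:position}. The condition on $W_i$ holds whenever $d\ge n/K$. For suitable $K$, it also holds on lattices of fixed dimension where agents observe everyone within a common radius.

In a stochastic block model there are finitely many network types, with fixed positive population shares. Links form independently with type-dependent probabilities $p_{kk'}$, and each network type has fixed shares of finitely many signal types, up to rounding. The diversity condition of DGH requires every network type to link, with positive probability, to a network type containing two signal types.

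\begin{cor}\label{cor:sbm}
Fix a stochastic block model satisfying this condition.
\begin{enumerate}
\item[(a)] (DGH, Theorem 1.) With probability tending to one, some equilibrium has $\widehat\kappa_i^2\le C/n$ for all $i$.
\item[(b)] Suppose all network types have the same signal shares. Multiply the link probabilities by any $\lambda_n\le1$ with $n\lambda_n/\log n\to\infty$. With probability tending to one, some equilibrium has $\widehat\kappa_i^2$ equal to $1+o(1)$ times (\ref{eq:headline}), uniformly in $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\lambda_n=1$ in (a). By Chernoff's bound, with probability tending to one, every agent has $\Theta(n\lambda_n)$ neighbors, and a fraction bounded away from zero lie in a network type with two signal types. Draw signal types independently according to the shares. Theorem \ref{thm:position} applies in case (a) and Theorem \ref{thm:main} in case (b), with failure probability at most $e^{-cn\lambda_n}$.

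By Stirling's formula, the signal counts in all network types equal the prescribed counts with probability at least $n^{-O(1)}$. This event is independent of the links. Conditioning on it gives the block model, up to relabeling nodes within network types, and the failure probability still tends to zero.
\end{proof}

\subsection{When aggregation fails}

One might hope that diversity in every large neighborhood would always suffice for errors of order $1/d_i$. The next result, proved in Appendix \ref{app:neg}, shows three ways in which this fails.

\begin{prop}\label{prop:neg}
Fix $\rho$ and two precisions $\tau_+>\tau_->0$. In (a) and (b), precisions are i.i.d.\ and take each value with probability $1/2$.
\begin{enumerate}
\item[(a)] \emph{Small degrees.} On disjoint cliques of size $d\le\frac12\log_2n$, with probability tending to one, some agent has $\widehat\kappa_i^2\ge(2+\tau_+)^{-2}$ in every equilibrium.
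\item[(b)] \emph{Unbalanced degrees.} For every $a\in(0,1/2)$ there is a sequence of networks with $d/(H^a\log n)\to\infty$, each with a distinguished agent $i$, such that $d_i\widehat\kappa_i^2\to\infty$ in probability, however equilibria are selected.
\item[(c)] \emph{Nonrandom placement.} Suppose $\tau_+-\tau_-<\sqrt2\,|\rho|$. There is $c>0$ such that, for every $n$ divisible by four, there are an undirected network of degree $n/2$ and a placement of precisions with the following properties. Each precision occupies exactly half of every neighborhood, and in every equilibrium at least $n/4$ agents have $\widehat\kappa_i^2\ge c$.
\end{enumerate}
\end{prop}

By (a), the order $\log n$ is optimal in both theorems. By (b), the factor $H^{11}$ cannot be replaced by a power of $H$ below $1/2$. In (c), an agent's signal type is determined by whom she observes, so the formal diversity condition of DGH fails. For large $n$, Theorem \ref{thm:main} shows that the same network aggregates well once precisions are placed at random.

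\section{Related literature}\label{sec:lit}

The model, the lower bound, and the insight that diverse precisions let agents separate new information from old are due to DGH. They also prove a selection result for block models with a starting time, and outline an extension to block models with degrees of order $n^\alpha$. Theorem \ref{thm:main} removes the block structure, reaches logarithmic degrees, and identifies the constant. Theorem \ref{thm:position} follows DGH in applying Brouwer's theorem to a set of covariance matrices with small errors, though the set and the proof of invariance are different.

Frongillo, Schoenebeck, and Tamuz (2011) study steady states when the state is a random walk, and compute equilibrium on complete networks. Shahrampour, Rakhlin, and Jadbabaie (2013) treat general networks with weights chosen by a designer. Moscarini, Ottaviani, and Smith (1998) and L\'evy, P\k{e}ski, and Vieille (2024) study changing states with discrete actions.

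Truncating a Taylor series and continuing it along an interval is the idea behind the interpolation method of Barvinok (2016). Eldar and Mehraban (2018) and Bencs, Huang, Lee, Liu, and Regts (2025) apply that method to random instances. We use it to construct a fixed point, with the moment comparison of Lemma \ref{lem:moments} supplying the coefficient bounds. The uniform estimate in the proof of Theorem \ref{thm:position} is a version of the standard Rademacher bound for kernel classes (Bartlett and Mendelson, 2002).

\section{Discussion}\label{sec:disc}

Three questions remain open here. First, like DGH, we do not show that \emph{every} equilibrium aggregates well. Theorem \ref{thm:main}(b) shows only that no other equilibrium is reached from the starting time. Second, we treat unequal mean variances only under the growth condition of Theorem \ref{thm:position}. For sparse block models with unequal means, our results do not subsume the extension outlined by DGH. Third, we have not optimized the exponent of $H$. The best exponent lies between $1/2$ and $11$.

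\section*{References}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Bartlett, P. L., and S. Mendelson (2002): ``Rademacher and Gaussian Complexities: Risk Bounds and Structural Results,'' \emph{Journal of Machine Learning Research}, 3, 463--482.

Barvinok, A. (2016): \emph{Combinatorics and Complexity of Partition Functions}, Springer.

Bencs, F., B. Huang, D. Z. Lee, K. Liu, and G. Regts (2025): ``On Zeros and Algorithms for Disordered Systems: Mean-Field Spin Glasses,'' arXiv:2507.15616.

Dasaratha, K., B. Golub, and N. Hak (2023): ``Learning from Neighbours about a Changing State,'' \emph{Review of Economic Studies}, 90, 2326--2369; arXiv:1801.02042.

Eldar, L., and S. Mehraban (2018): ``Approximating the Permanent of a Random Matrix with Vanishing Mean,'' \emph{FOCS}; arXiv:1711.09457.

Frongillo, R., G. Schoenebeck, and O. Tamuz (2011): ``Social Learning in a Changing World,'' \emph{WINE}; arXiv:1109.5482.

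L\'evy, R., M. P\k{e}ski, and N. Vieille (2024): ``Stationary Social Learning in a Changing Environment,'' \emph{Econometrica}, 92; arXiv:2201.02122.

Moscarini, G., M. Ottaviani, and L. Smith (1998): ``Social Learning in a Changing World,'' \emph{Economic Theory}, 11, 657--665.

Shahrampour, S., A. Rakhlin, and A. Jadbabaie (2013): ``Online Learning of Dynamic Parameters in Social Networks,'' \emph{Advances in Neural Information Processing Systems}, 26.
\par}

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

\subsection{Notation and key notions}

Constants $C,c>0$ may change from line to line. They depend only on $K$ in Steps 1 and 2, and on $K$ and $\varepsilon$ afterwards. We take the constant in the hypothesis $d\ge CH^{11}\log n$ as large as needed.

Write $\av f_i=d_i^{-1}\sum_{j\in N_i}f_j$. For a complex symmetric matrix $A$ and a vector $\zeta=(\zeta^x,\zeta^y)\in\mathbb C^n\times\mathbb C^n$, put
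\[
\|A\|=\max_{j,l}\sqrt{d_jd_l}\,|A_{jl}|,\qquad
\|\zeta\|_*=\max_i\av{|\zeta|}_i,\quad\text{where }|\zeta_j|=\max\{|\zeta_j^x|,|\zeta_j^y|\}.
\]
The \emph{coordinates} of $A$ are the numbers $\sqrt{d_jd_l}A_{jl}$ with $j\le l$. By the definition of $H$,
\begin{equation}\label{eq:entries}
|A_{jl}|\le H\|A\|/\sqrt{d_id_k}\qquad(j\in N_i,\ l\in N_k).
\end{equation}
Define
\[
G(y)_{ik}=\frac{\sum_{j\in N_i\cap N_k}y_j}{\bigl(\sum_{j\in N_i}y_j\bigr)\bigl(\sum_{j\in N_k}y_j\bigr)},\qquad
A^\star=G\bigl((I_j)_j\bigr),\qquad A^\circ=G(\E\tau).
\]
Both $A^\star$ and $A^\circ$ are positive semidefinite with norm at most $K^4$, and $A^\star_{ii}=1/\sum_{j\in N_i}I_j$. In the model with a starting time, $A_1=G(\tau)$.

We next extend $\Psi$ to complex parameters $\omega=(x,y)\in\mathbb C^n\times\mathbb C^n$ and $h\in\mathbb C$. Put $p_j=1/(1+h\rho^2A_{jj})$. For each $i$, introduce unknowns $\alpha_i$ and $(\gamma_{ij})_{j\in N_i}$, write $v_{ij}=p_j(1-x_j\gamma_{ij})$, and consider the linear system
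\begin{equation}\label{eq:system}
\gamma_{ij}=p_j\Bigl(\alpha_i-1+\rho^2\sum_{l\in N_i}A_{jl}v_{il}\Bigr)\quad(j\in N_i),\qquad
\av{v_i}_i=h\alpha_i/d_i .
\end{equation}
Given its solution, set $J_i=h\alpha_i+\sum_{j\in N_i}(y_j-\gamma_{ij})$ and
\begin{equation}\label{eq:ext}
\Psi(A,\omega,h)_{ik}=\frac1{J_iJ_k}\Bigl[\sum_{j\in N_i\cap N_k}\bigl(y_j-\gamma_{ij}-\gamma_{kj}+x_j\gamma_{ij}\gamma_{kj}\bigr)+h\alpha_i\alpha_k+\rho^2v_i^\top Av_k\Bigr].
\end{equation}
This is a rational function with real coefficients.

For $h=1$ and $(x_j,y_j)=(\sigma_j^2,\tau_j)$ it is the true updating map. Indeed, in that case $D_{jj}v_{ij}=q_j-\gamma_{ij}/p_j$, so (\ref{eq:system}) says that $\Omega_{N_i}v_i=(\one+q)_{N_i}$ and $\alpha_i=\one^\top v_i$. Also $q_jv_{ij}=\tau_j-\gamma_{ij}$, so $J_i$ agrees with (\ref{eq:weights}). Finally, the bracket in (\ref{eq:ext}) equals $v_i^\top\Omega v_k$.

Let $\bar\omega=(\mu\one,\E\tau)$ and $\xi=(\sigma^2,\tau)-\bar\omega$. The pairs $\xi_j$ are independent and centered, with $|\xi_j|\le K$. Write
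\[
F_\zeta(A)=\Psi(A,\bar\omega+\zeta,1),
\]
so that the true map is $F_\xi$.

\subsection{Proof strategy}

Step 1 bounds the extended map on a complex domain. Step 2 shows that $F_\zeta$ is a contraction when $\|\zeta\|_*$ is small. Step 3 bounds Taylor terms evaluated at $\xi$. Step 4 shows that truncated Taylor series nearly solve the true equations. Step 5 passes to exact solutions.

\subsection{Carrying out the steps}

\subsubsection{Step 1: The extended map is bounded}

Let $\delta=c_1H^{-2}$, where $c_1\le1/(2K)$ is fixed in the next lemma. Call $\omega=(x,y)$ \emph{admissible} if $\operatorname{Re}x_j\ge1/(2K)$ and $|x_j|,|y_j|\le3K$ for all $j$, and
\begin{equation}\label{eq:adm}
|\av{x-\mu}_i|\le\delta,\qquad|\av{y-\E\tau}_i|\le\delta,\qquad
\Bigl|\sum_{l\in N_i}A'_{jl}(x_l-\mu)\Bigr|\le H\delta
\end{equation}
for all $i$, all $j\in N_i$, and both $A'\in\{A^\star,A^\circ\}$.

\begin{lem}\label{lem:reg}
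If $c_1$ is small enough, the following holds. Let $\omega$ be admissible and $A'\in\{A^\star,A^\circ\}$. Suppose $\|A-A'\|<\delta$, $\|\zeta\|_*<\delta$, and $|h|<\delta d$. Then, at $(A,\omega+\zeta,h)$, the systems (\ref{eq:system}) are nonsingular, all $J_i$ are nonzero, and $\|\Psi(A,\omega+\zeta,h)\|\le CH$.
\end{lem}

\begin{proof}
Fix $i$, restrict vectors and matrices to $N_i$, and drop the subscript $i$. Products of vectors are entrywise. At $(A',\omega,0)$, the linear operator in (\ref{eq:system}) is
\[
(\gamma,\alpha)\longmapsto\bigl(\gamma-\alpha\one+\rho^2A'u,\ \av u\bigr),\qquad u=x\gamma .
\]
Suppose the image $(f,f_0)$ has sup norm at most one. Put $E^2=\av{|\gamma|^2}+\rho^2\av{\bar u\,A'u}$. Since $A'$ is positive semidefinite, Cauchy--Schwarz and (\ref{eq:entries}) give $\rho^2\|A'u\|_\infty\le C\sqrt H E$. Averaging the first component then gives $|\alpha|\le1+C\sqrt HE$. Multiplying that component by $\bar u$ before averaging gives
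\[
\av{\bar x|\gamma|^2}+\rho^2\av{\bar u\,A'u}=\av{\bar uf}+\alpha\bar f_0 .
\]
Taking real parts, $E^2/(2K)\le3KE+|\alpha|$. Hence $E\le C\sqrt H$, and so $|\alpha|$ and $\|\gamma\|_\infty$ are at most $CH$. The operator thus has an inverse of norm at most $CH$ for the sup norm.

Now move to $(A,\omega+\zeta,h)$. We have $p_j=1+O(\delta)$, and $\zeta$ enters (\ref{eq:system}) only through sums over $N_i$ with coefficients $O(H/d_i)$. So the operator changes by $O(H\delta)$ in norm. For small $c_1$, it still has an inverse of norm at most $CH$.

By (\ref{eq:adm}), the trial values $\gamma_j=1/\mu$ and $\alpha=1+1/\mu$ satisfy (\ref{eq:system}) up to errors $O(H\delta)$. The exact solution therefore differs from them by $O(H^2\delta)=O(c_1)$. Hence $J_i/d_i=\av I_i+O(c_1)$. For small $c_1$ we obtain
\[
|J_i|\ge d_i/(2K^4),\qquad |\alpha_i|,\ |\gamma_{ij}|,\ \av{|v_i|}_i\le C .
\]
The first two terms in the bracket of (\ref{eq:ext}) are then at most $C\min\{d_i,d_k\}$ in modulus. By (\ref{eq:entries}), the third is at most $CH\sqrt{d_id_k}$.
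\end{proof}

\subsubsection{Step 2: Contraction for small perturbations}

The point $\bar\omega$ is admissible. At $\omega=\bar\omega$ and $h=0$, the trial values above solve (\ref{eq:system}) exactly, with $v_i=0$. Thus $\Psi(A,\bar\omega,0)=A^\star$ for every $A$ within distance $\delta$ of $A^\star$ or $A^\circ$. For such $A$, apply the Schwarz lemma to $z\mapsto\Psi(A,\bar\omega+z\zeta,z)-A^\star$. For $\|\zeta\|_*<\delta$, it gives
\begin{equation}\label{eq:schwarz}
\|F_\zeta(A)-A^\star\|\le CH^3\max\{\|\zeta\|_*,1/d\}.
\end{equation}
Let $U=\{\zeta:\|\zeta\|_*<\delta_1\}$, where $\delta_1=c_2H^{-5}$. Choose $c_2\le c_1$ so small that, on $U$, the right side of (\ref{eq:schwarz}) is at most $\delta/8$ and $\|G(\E\tau+\zeta^y)-A^\circ\|\le\delta/8$. Write $F'_\zeta$ for the derivative in $A$. Cauchy's estimate gives $\|F'_\zeta(A)\|\le1/4$ whenever $\|A-A^\star\|\le\delta/2$.

For $\zeta\in U$, define $X_1(\zeta)=G(\E\tau+\zeta^y)$ and $X_{t+1}(\zeta)=F_\zeta(X_t(\zeta))$. These converge uniformly to a fixed point $X_\infty(\zeta)$. All of these functions are holomorphic on $U$ and real at real points. For $2\le t\le\infty$,
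\begin{equation}\label{eq:iterates}
\|X_t-A^\star\|\le\delta/8,\qquad\|X_t-X_\infty\|\le4^{1-t},\qquad\|X_t(0)-A^\star\|\le CH^3/d .
\end{equation}

\subsubsection{Step 3: Taylor terms at the actual signal variances}

Set
\[
\beta=\min\Bigl\{\frac18,\frac{\varepsilon}{2K}\Bigr\},\qquad\Lambda=\frac2\beta,\qquad R=\frac{8K\Lambda}{\delta_1},\qquad
k_0=\Bigl\lfloor\frac d{9R^2\log R}\Bigr\rfloor .
\]
Since $R$ is a constant multiple of $H^5$, the degree hypothesis gives
\begin{equation}\label{eq:k0}
k_0\ge cd/H^{11}\qquad\text{and}\qquad k_0\ge C'(\log 2H)^2\log n,
\end{equation}
where $C'$ can be made as large as we wish.

\begin{lem}\label{lem:moments}
Let $f$ be a deterministic holomorphic function on $U$, real at real points, with $|f|\le1$. Let $f_k$ be the homogeneous part of degree $k$ in its Taylor series at zero. With probability at least $1-2^{-k_0}$,
\[
|f_k(\xi)|\le\beta^k\qquad\text{for all }1\le k\le k_0 .
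\]
\end{lem}

\begin{proof}
Cauchy's estimate on complex lines gives $|f_k(\zeta)|\le(\|\zeta\|_*/\delta_1)^k$ for every $\zeta$.

Define a complex random variable $w$ as follows. With probability $1-4/R^2$ it is zero. Otherwise it is $\Lambda Re^{\mathrm i\phi}$, where $\phi\in[0,2\pi]$ has density
\[
\frac1{2\pi}\Bigl(1+\frac{R^2}2\sum_{\ell\ge2}R^{-\ell}\cos\ell\phi\Bigr).
\]
The density is nonnegative because $R\ge2$. Direct integration gives $\E w^\ell=\Lambda^\ell$ for every $\ell\ge2$.

Take independent copies $w_j$, independent of $\xi$, and write $w\xi=(w_j\xi_j)_j$. For every polynomial $Q$,
\begin{equation}\label{eq:match}
\E Q(w\xi)=\E Q(\Lambda\xi).
\end{equation}
To see this, factor the expectation of a monomial over $j$. A factor of total degree one in the pair $\xi_j$ vanishes on both sides, since $\xi_j$ is centered. Factors of any other degree agree.

By Chernoff's bound, outside an event of probability $ne^{-d/R^2}$, each $N_i$ contains at most $8d_i/R^2$ indices with $w_j\ne0$. In that case $\|w\xi\|_*\le8K\Lambda/R=\delta_1$. In all cases $\|w\xi\|_*\le K\Lambda R\le\delta_1R^2$.

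Given $k\le k_0$, choose an even integer $m$ with $2k_0\le km\le4k_0$. Applying (\ref{eq:match}) to $Q=f_k^m$, and using $n\le R^{k_0}$, gives
\[
\Lambda^{km}\,\E f_k(\xi)^m\le1+nR^{8k_0}e^{-d/R^2}\le2 .
\]
Since $f_k(\xi)$ is real, Markov's inequality bounds the probability that $|f_k(\xi)|>\beta^k$ by $2\cdot2^{-km}\le2\cdot4^{-k_0}$. Summing over $k$ completes the proof.
\end{proof}

For a bounded holomorphic $f$ on $U$, real at real points, define the truncation
\[
\widetilde f(z)=\sum_{k=0}^{k_0}f_k(\xi)z^k .
\]
Apply Lemma \ref{lem:moments} to a multiple of $f-f(0)$. With probability at least $1-2^{-k_0}$, for all $|z|\le2$,
\begin{equation}\label{eq:trunc}
|\widetilde f(z)-f(0)|\le4\beta\sup_U|f-f(0)|,\qquad\text{and hence}\qquad|\widetilde f(z)|\le2\sup_U|f| .
\end{equation}

\subsubsection{Step 4: The truncations nearly solve the true equations}

Let $\mathcal O$ be the set of complex numbers at distance less than $1/(2K^2)$ from $[0,1]$. For $z\in\mathcal O$, the point $\bar\omega+z\xi$ satisfies the pointwise requirements for admissibility. Each expression in (\ref{eq:adm}) is $|z|$ times the modulus of a sum of independent centered terms. By Hoeffding's inequality and (\ref{eq:entries}), with probability at least $1-Cn^2e^{-cd/H^4}$, the point $\bar\omega+z\xi$ is admissible for every $z\in\mathcal O$. We work on this event.

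Lemma \ref{lem:reg} and Cauchy's estimates give a deterministic number $L$, with $8/\delta\le L\le CH^5$, such that the following holds for $z\in\mathcal O$. On the balls of radius $\delta/2$ around $A^\star$ and $A^\circ$, the map $F_{z\xi}$ and its first two derivatives have norm at most $L/2$. We may also assume that $L/2$ bounds $\|G(\E\tau+z\xi^y)\|$ and the norm of every matrix in those balls.

Put $T_0=\lceil\log_2n\rceil+2$ and $\delta_2=L^{-4T_0}$. Let $T_1$ be the least integer with $2\cdot4^{1-T_1}\le\delta_2/(4L)$. Then $T_0\le T_1\le C\log(2H)\log n$. Define
\[
Y(\zeta)=\bigl(F'_\zeta(X_\infty(\zeta))\bigr)^{T_0}.
\]
In our coordinates, this is a square matrix of size at most $n^2$, with entries bounded by $4^{-T_0}$ on $U$.

We require (\ref{eq:trunc}) for all coordinates of $X_1,\dots,X_{T_1}$, $X_\infty$, and $X_{T_1}-X_\infty$, and for all entries of $Y$. There are at most $(T_1+2)n^2+n^4$ such functions. By (\ref{eq:k0}), these requirements and admissibility hold together with probability at least $1-\exp(-cd/H^{11})$. The rest of the proof is deterministic.

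For $t\le T_1$ and for $t=\infty$, (\ref{eq:trunc}) gives
\begin{equation}\label{eq:close}
\|\widetilde X_t(z)-X_t(0)\|\le\beta\delta\qquad(z\in\mathcal O).
\end{equation}
So $\widetilde X_t(z)$ is within $\delta/4$ of $A^\circ$ if $t=1$, and of $A^\star$ otherwise.

Map the unit disc conformally onto the convex set $\mathcal O$, fixing zero. Let $\vartheta<1$ be the modulus of the preimage of $1$. It depends only on $K$. By the Schwarz lemma, a holomorphic $g$ on $\mathcal O$ that vanishes to order at least $k_0$ at zero satisfies
\begin{equation}\label{eq:cont}
|g(1)|\le\vartheta^{k_0}\sup_{\mathcal O}|g| .
\end{equation}
Near zero, $\widetilde X_t(z)=X_t(z\xi)+O(z^{k_0+1})$, and likewise for $Y$. So (\ref{eq:cont}) applies to every coordinate of
\[
G(\E\tau+z\xi^y)-\widetilde X_1(z),\qquad
F_{z\xi}(\widetilde X_t(z))-\widetilde X_{t+1}(z),\qquad
\bigl(F'_{z\xi}(\widetilde X_\infty(z))\bigr)^{T_0}-\widetilde Y(z),
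\]
where $t<T_1$ or $t=\infty$.

Write $F=F_\xi$, $Z_t=\widetilde X_t(1)$, and $\Delta=L\vartheta^{k_0}$. By (\ref{eq:k0}) with $C'$ large,
\[
L^{T_1}\Delta\le\delta_2/(4L)\qquad\text{and}\qquad n^2(L^{T_0}+1)\vartheta^{k_0}\le1/8 .
\]
The first two applications of (\ref{eq:cont}) give
\begin{equation}\label{eq:defect}
\|A_1-Z_1\|\le\Delta,\qquad\|F(Z_t)-Z_{t+1}\|\le\Delta\quad(t<T_1),\qquad\|F(Z_\infty)-Z_\infty\|\le\Delta .
\end{equation}
An operator norm here is at most $n^2$ times the largest entry, so the third gives
\begin{equation}\label{eq:jac}
\|F'(Z_\infty)^{T_0}\|\le n^2\bigl(2\cdot4^{-T_0}+(L^{T_0}+1)\vartheta^{k_0}\bigr)\le1/4 .
\end{equation}
Finally, (\ref{eq:iterates}) and (\ref{eq:trunc}) give $\|Z_{T_1}-Z_\infty\|\le\delta_2/(4L)$.

\subsubsection{Step 5: An exact equilibrium}

Let $\mathcal B$ be the closed ball of real symmetric matrices with center $Z_\infty$ and radius $\delta_2$. For $A\in\mathcal B$ and $s\le T_0$, induction using (\ref{eq:defect}) gives
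\begin{equation}\label{eq:stay}
\|F^s(A)-Z_\infty\|\le L^s(\delta_2+\Delta)-\Delta\le2L^{-3T_0}\le\delta/4 .
\end{equation}
These iterates thus stay where our derivative bounds apply. The chain rule and (\ref{eq:jac}) now give
\[
\|(F^{T_0})'(A)\|\le\tfrac14+T_0L^{T_0}\cdot2L^{-3T_0}\le\tfrac12 .
\]
Also, $F^{T_0}$ moves $Z_\infty$ by at most $L^{T_0}\Delta\le\delta_2/4$. So $F^{T_0}$ is a contraction of $\mathcal B$ into itself, and its fixed point $\widehat A$ lies in the interior of $\mathcal B$.

Consider the model with a starting time. By (\ref{eq:defect}) and induction, $\|A_t-Z_t\|\le(L^t-1)\Delta$ for $t\le T_1$. Hence $\|A_{T_1}-Z_\infty\|\le\delta_2/(2L)$, and both $A_{T_1}$ and $A_{T_1+1}$ lie in $\mathcal B$. Their orbits under $F^{T_0}$ both converge to $\widehat A$. By continuity, $F(\widehat A)=\widehat A$ and $A_t\to\widehat A$. As a limit of covariance matrices, $\widehat A$ is positive semidefinite, so it defines an equilibrium. It attracts all of $\mathcal B$.

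For $t\le T_1$, the matrix $A_t$ is within $1/n\le1/d$ of $Z_t$. For $t>T_1$, it is within $1/d$ of $Z_\infty$, by (\ref{eq:stay}). Together with (\ref{eq:iterates}) and (\ref{eq:close}), this gives
\[
\|A_t-A^\star\|\le\beta+CH^3/d\le\varepsilon/K\qquad(t\ge2).
\]
Since $\sum_{j\in N_i}I_j\le Kd_i$, we conclude that $|\kappa_{i,t}^2\sum_{j\in N_i}I_j-1|\le\varepsilon$ for all $i$ and $t\ge2$. The same bound holds in the limit. \qed

\section{Proof of Theorem \ref{thm:position}}\label{app:position}

We construct a compact convex set that $\Psi$ maps into itself. Below, $|\cdot|$ is the Euclidean norm of a vector or tensor. Note that $d\le d_i\le Kd$.

Put $u_j=\tau_j-\E\tau_j$, and let $u^i$ agree with $u$ on $N_i$ and vanish elsewhere. Let $c_0=K^{-5}/2$ and $C_0=4(4K^4+3)/c_0^2$. Define
\[
\mathcal K=\bigl\{A\text{ positive semidefinite}:\ A_{ii}\le C_0/d\ \text{ and }\ (u^i)^\top Au^i\le d\ \text{ for all }i\bigr\}.
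\]
This set is nonempty, compact, and convex.

\head{Step 1: A high-probability event}
Let $\chi_j=\one_{N_j}/\sqrt d$. For an integer $R$ and a small $\beta>0$, both chosen below in terms of $K$, consider the event that
\begin{equation}\label{eq:event}
\sum_{j\in N_i}u_j\tau_j\ge c_0d,\qquad
\Bigl|\sum_{j\in N_i}u_j\chi_j^{\otimes\ell}\Bigr|\le\beta d\qquad\text{for all $i$ and }0\le\ell\le R .
\end{equation}
The first sum has mean $\sum_{j\in N_i}\Var\tau_j\ge2c_0d$, because $\Var\tau_j\ge K^{-4}\Var\sigma_j^2$. By independence, the norm in the second condition has mean $O(\sqrt d)$. Changing one precision changes either quantity by $O(1)$. By the bounded differences inequality and a union bound, (\ref{eq:event}) has probability at least $1-e^{-cd}$ when $d\ge C\log n$. Assume it holds, and fix $A\in\mathcal K$. For large $d$, all $P_j\le2$.

\head{Step 2: The diagonal constraints are preserved}
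Consider $b=u^i-\bar u\one_{N_i}$, where $\bar u$ is the average of $u$ on $N_i$. Then $\one^\top b=0$, and $|\bar u|\le\beta$ by (\ref{eq:event}) with $\ell=0$. For small $\beta$ and large $d$,
\[
b^\top(\one+q)\ge c_0d-\beta K^2d-O(C_0)\ge c_0d/2
\]
and
\[
b^\top\Omega b\le4K^4d+2d+2\beta^2K^2C_0d\le(4K^4+3)d .
\]
A multiple of $b$ is a feasible weight vector for agent $i$. Hence $\Psi(A)_{ii}\le C_0/d$.

\head{Step 3: Weights are nearly polynomial in the neighborhood}
Fix $i$ and a vector $\phi$ supported on $W_i$ with $|\phi|=\sqrt d$. We claim that for each $\varepsilon>0$ there is $R=R(K,\varepsilon)$ such that
\begin{equation}\label{eq:poly}
\Bigl|b_j^\top\phi-\sum_{\ell=0}^RT_\ell\cdot\chi_j^{\otimes\ell}\Bigr|\le\varepsilon\quad\text{for all }j\in N_i,\qquad\sum_{\ell=0}^R|T_\ell|\le R .
\end{equation}
The tensors $T_\ell$ may depend on $i$, $A$, $\phi$, and all the precisions, but not on $j$.

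Let $\Gamma=D+\rho^2A$. Its restriction to $W_i$ has spectrum in $[1/K,C]$, since the restriction of $A$ has trace at most $KC_0$. For $j\in N_i$, write $[f,g]_j=d^{-1}f_{N_j}^\top\Gamma_{N_j}^{-1}g_{N_j}$. Put $\psi=\one+q$ and $\alpha_j=\one^\top v_j$. Then (\ref{eq:weights}) gives
\[
\alpha_j=\frac{[\one,\psi]_j}{[\one,\one]_j+1/d},\qquad
\frac{J_j}d=[\psi,\psi]_j-\alpha_j[\one,\psi]_j,\qquad
b_j^\top\phi=\frac{[\phi,\psi]_j-\alpha_j[\phi,\one]_j}{J_j/d}.
\]
The five brackets are bounded, $[\one,\one]_j\ge c$, and $J_j/d\ge1/C_0$ by Step 2. So $b_j^\top\phi$ is a fixed continuous function of the brackets and $1/d$, on a compact set depending only on $K$. By the Weierstrass theorem, we may approximate this function uniformly by a polynomial. A product of terms $T\cdot\chi_j^{\otimes\ell}$ is again such a term, and the tensor norms multiply. It therefore suffices to approximate each bracket in the sense of (\ref{eq:poly}).

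Let $M=\rho^2D^{-1/2}AD^{-1/2}$. Its entries are at most $C/d$ in modulus, and $M_{N_j}$ has spectrum in $[0,C]$. Approximate $1/(1+x)$ on this interval by a polynomial. Each bracket is then uniformly close to a fixed linear combination of terms
\[
\frac1d\sum_{l_0,\dots,l_\ell\in N_j}f_{l_0}M_{l_0l_1}\cdots M_{l_{\ell-1}l_\ell}\,g_{l_\ell},
\]
where $f,g$ are vectors on $W_i$ with $|f|^2\le Cd$ and $\|g\|_\infty\le C$. Such a term equals $T\cdot\chi_j^{\otimes(\ell+1)}$, where $T$ is supported on $W_i^{\ell+1}$ and its entries are $d^{(\ell-1)/2}$ times the displayed summands. We have
\[
|T|^2\le Cd^{\ell-1}\cdot d\cdot(Kd)^\ell(C/d)^{2\ell},
\]
which is bounded in terms of $K$ and $\ell$. This proves the claim.

\head{Step 4: The remaining constraints are preserved}
Let $w=\sum_{j\in N_i}u_jb_j$, which is supported on $W_i$. By (\ref{eq:event}) and (\ref{eq:poly}), $|w^\top\phi|\le(K^2\varepsilon+R\beta)d$ for every $\phi$ as above. Hence $|w|\le(K^2\varepsilon+R\beta)\sqrt d$. Also $\one^\top b_j=\alpha_j/J_j=O(1/d)$, so $\one^\top w=O(1)$. Therefore
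\[
(u^i)^\top\Psi(A)u^i=(\one^\top w)^2+w^\top\Gamma w\le C+C(K^2\varepsilon+R\beta)^2d,
\]
where $C$ depends only on $K$. Choose $\varepsilon$ small, which fixes $R$, and then choose $\beta$ small. For large $d$, the right side is at most $d$.

Thus $\Psi(\mathcal K)\subseteq\mathcal K$. Brouwer's theorem gives a fixed point in $\mathcal K$, which is the required equilibrium. \qed

\section{Proof of Proposition \ref{prop:neg}}\label{app:neg}

We use three observations. Agents with the same neighborhood have the same social signal. Since $\Omega-\one\one^\top$ is positive semidefinite, $\widehat\kappa_i^2\ge(\one^\top b_i)^2$. Since an action is at least as accurate as its author's private signal, $\widehat\kappa_i^2\le\sigma_j^2$ for every $j\in N_i$. Members of a clique observe the whole clique, including their own node.

\head{Part (a)}
The probability that every clique contains both precisions is at most $\exp(-2^{1-d}n/d)$, which tends to zero. In a clique with a single precision $\tau$, all $q_j$ equal a common value $q\le\tau(1+1/\tau)\le1+\tau_+$. So $\one^\top b_i=1/(1+q)\ge1/(2+\tau_+)$.

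\head{Part (b)}
Take a clique $S$ of size $d$ and $m=\lceil d^{3+\epsilon}\rceil$ followers, where follower $j$ observes $S\cup\{j\}$. Add a hub who observes all the followers. Then $H=O(d^{2+\epsilon})$ and $\log n=O(\log d)$. For small $\epsilon>0$, we have $d/(H^a\log n)\to\infty$ as $d\to\infty$. With probability tending to one, each precision has share $1/2+o(1)$ in $S$. Assume this and fix any equilibrium. All estimates below are uniform over followers and equilibria.

Regard the errors $e_j$ at one date as vectors, with covariance as the inner product. The Woodbury identity applied to (\ref{eq:weights}) gives
\begin{equation}\label{eq:dual}
\frac1{\widehat\kappa_i^2}=\min_{\alpha,g}\Bigl\{\alpha^2+|g|^2+\sum_{j\in N_i}\frac{(1+q_j-\alpha-\rho\,g\cdot e_j)^2}{\tau_jP_j^2}\Bigr\},
\end{equation}
where $\alpha\in\mathbb R$ and $g$ ranges over the span of the errors.

Members of $S$ share an error $e_S$, with variance $k$, and a bounded value $P_S=1+\rho^2k$. Let $Q(\alpha,g)$ be their objective in (\ref{eq:dual}), and put $\lambda=\alpha+\rho\,g\cdot e_S$. Given $\lambda$, the least value of $Q$ is
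\[
\frac{\lambda^2}{P_S}+\sum_{l\in S}\frac{(1+\tau_lP_S-\lambda)^2}{\tau_lP_S^2}.
\]
Its minimum has order $d$, so $k=\Theta(1/d)$ and $P_S\to1$. The minimizer of $Q$ is bounded and has $\lambda=1+1/\mu+o(1)$, where $\mu=\E\sigma^2$.

Follower $j$ could use the social signal of $S$. The first-order condition for her weights therefore gives $e_j\cdot e_S=\widehat\kappa_j^2\le k$. Her objective in (\ref{eq:dual}) is $Q$ plus one extra term. At the minimizer of $Q$, the extra term equals $f(\tau_j)+o(1)$, where $f(\tau)=(\tau-1/\mu)^2/\tau$.

At her own minimizer, then, $Q$ exceeds its minimum by $O(1)$. So $g$ is bounded there and $\lambda=1+1/\mu+o(1)$, and the extra term is again $f(\tau_j)+o(1)$. Hence $1/\widehat\kappa_j^2=1/k+f(\tau_j)+o(1)$, which gives
\[
e_j\cdot e_S=k-k^2\bigl(f(\tau_j)+o(1)\bigr).
\]
Since $\mu^2\tau_+\tau_->1$, we have $f(\tau_+)\ne f(\tau_-)$. Choose constants $a_1,a_2$ with $a_1-a_2f(\tau_\pm)=1+\tau_\pm$. In the hub's objective, take $\alpha=a_1-a_2/k$ and $g=a_2e_S/(\rho k^2)$. Every summand is then $o(1)$, while $\alpha^2+|g|^2=O(d^3)$. So the hub's social precision is at most $O(d^3)+o(m)=o(m)$, although her degree is $m$.

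\head{Part (c)}
Form four groups of size $n/4$, with precisions $\tau_+,\tau_-,\tau_-,\tau_+$. Let them observe the groups $\{1,2\}$, $\{1,3\}$, $\{2,4\}$, and $\{3,4\}$, respectively. This network is undirected, and each neighborhood is split equally between the two precisions.

Members of a group use the same weights. Let $\bar B$ be the $4\times4$ matrix of total weights from one group to another. Its eigenvalues are eigenvalues of $B$.

Suppose there is a sequence of equilibria, on networks of any sizes, in which all four groups' errors tend to zero. Then $q_j-\tau_j\to0$ and $\one^\top b_i\to0$, while $b_i^\top(\one+q)=1$. Each row of $\bar B$ has just two possibly nonzero entries, so these relations force
\[
\bar B\longrightarrow\frac1{\tau_+-\tau_-}
\begin{pmatrix}1&-1&0&0\\1&0&-1&0\\0&-1&0&1\\0&0&-1&1\end{pmatrix}.
\]
On vectors $(x,y,-y,-x)$, the integer matrix acts by $(x,y)\mapsto(x-y,x+y)$, with eigenvalues $1\pm\mathrm i$. So $\rho B$ has an eigenvalue whose modulus tends to $\sqrt2\,|\rho|/(\tau_+-\tau_-)>1$. This contradicts Lemma \ref{lem:eq}. Hence, in every equilibrium, some group has error at least a constant $c>0$ that does not depend on $n$. \qed

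\end{document}
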